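\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\Loc}{\operatorname{Loc}}
\newcommand{\rank}{\operatorname{rank}}
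\newcommand{\Tot}{\operatorname{Tot}}
\newcommand{\vir}{\mathrm{vir}}
\def\corr#1{\left\langle#1\right\rangle}

\begin{document}
\title[Uniqueness of genus-zero Gromov--Witten invariants]{A uniqueness theorem for genus-zero Gromov--Witten invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the genus-zero Gromov--Witten invariants of smooth projective varieties are, up to one overall constant, the only virtual counts of curves that obey the leading term of the torus localization formula.
A virtual count here is any algebraic cycle of the expected dimension on the Chow variety of connected curves.
The hypotheses do not involve rational curves, stable maps, obstruction theories, associativity or deformation invariance.
Thus a weak form of the fixed-locus condition used by Brown and Koto to describe the Givental cone of a toric bundle determines the invariants of every variety.
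The proof uses a non-split projective bundle of large rank over a deformation to the normal cone.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many computations in genus-zero Gromov--Witten theory proceed by letting a torus act and examining its fixed loci.
For toric bundles this method has an axiomatic form, due to Brown \cite{Brown} in the split case and to Koto \cite[Theorem 4.2]{Koto} in general.
Points of the equivariant Givental cone are recognized by three conditions on their restrictions to the fixed components.
The third, called \textbf{(C3)} in \cite{Koto}, says that the restriction to a component $F$ is governed by the Gromov--Witten theory of $F$, twisted by the inverse Euler class of the normal bundle.
This principle holds for general torus actions \cite{FL,Iritani}.
It enters the decomposition theorems for projective bundles and blowups \cite{IK,Iritani}, and through them the theory of atoms \cite{KKPY}.

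These results, like the recent mirror theorem for flag bundles \cite{CFK}, are relative: the invariants of a base or a center are taken as given.
One may ask whether the principle behind them determines the invariants themselves, in the way that the Eilenberg--Steenrod axioms determine homology.
The axioms of Kontsevich and Manin \cite{KM} do not.
On a Calabi--Yau threefold, for instance, they put no constraint on the number assigned to an effective curve class.
In this paper we show that the leading term of the principle is enough.

Let $X$ be a smooth projective variety and let $\beta\neq0$ be a numerical curve class.
We write $\cC_\beta(X)$ for the Chow variety of effective one-cycles of class $\beta$ with connected support.
No restriction is placed on the genus of these cycles.
Integration over the cycles defines a map $\mu\colon H^k(X)\to H^{k-2}(\cC_\beta(X))$.
For a vector bundle $E$ on $X$ we set
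\[
v_X(\beta)=\dim X-3+c_1(X)\cdot\beta,\qquad r_\beta(E)=\rank E+c_1(E)\cdot\beta .
\]
We call homogeneous classes $\gamma_1,\dots,\gamma_n\in H^*(X)$ \emph{admissible} for $\beta$ if $\sum_i(\deg\gamma_i-2)=2v_X(\beta)$.

Suppose that a torus $\T$ acts on $X$.
Let $\iota\colon F\hookrightarrow X$ be a fixed component, with normal bundle $\bigoplus_\chi N_\chi$ decomposed by weights, and let $\beta$ be a curve class on $F$.
By the classical localization theorem, an equivariant cycle class $\alpha$ on $\cC_{\iota_*\beta}(X)$ has a well-defined contribution $\Loc_{F,\beta}(\alpha)$ on $\cC_\beta(F)$.

\begin{definition}\label{def:localizable}
A \emph{system of invariants} $I$ assigns a rational number $I^X_\beta(\gamma_1,\dots,\gamma_n)$ to each $X$, each $\beta\ne0$ and each admissible list of classes, compatibly with isomorphisms of varieties.
We say that $I$ is \emph{localizable} if the following holds.
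For each variety $X$ with an action of a torus $\T$ and each class $\beta'\neq0$ on $X$, there is an equivariant cycle class $\alpha\in A^\T_{v_X(\beta')}(\cC_{\beta'}(X))$ such that
\begin{equation}\label{eq:axiom}
\int_{\Loc_{F,\beta}(\alpha)}\mu(\gamma_1)\cdots\mu(\gamma_n)
=\frac{I^F_\beta(\gamma_1,\dots,\gamma_n)}{\prod_\chi\chi^{r_\beta(N_\chi)}}
\end{equation}
for all fixed components $F$, all $\beta$ with $\iota_*\beta=\beta'$, and all $\gamma_1,\dots,\gamma_n\in H^*(F)$ admissible for $\beta$.
\end{definition}

For the trivial torus, the definition says that $I^X_\beta$ is a virtual count of curves on $X$.
The genus-zero Gromov--Witten invariants $\corr{\gamma_1,\dots,\gamma_n}^X_\beta$ form a localizable system.
For them, \eqref{eq:axiom} is the leading term of the twist in \textbf{(C3)}.

\begin{theorem}[Theorem \ref{thm:main}]\label{thm:intro}
Let $I$ be a localizable system.
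Then there is a constant $c\in\Q$ such that
\[
I^X_\beta(\gamma_1,\dots,\gamma_n)=c\corr{\gamma_1,\dots,\gamma_n}^X_\beta
\]
for every smooth projective variety $X$, every $\beta\neq0$ and all admissible $\gamma_1,\dots,\gamma_n$.
\end{theorem}

The insertions may be odd or transcendental.
We also prove a version for cycle classes, which characterizes the image of the virtual fundamental class in the Chow group of $\cC_\beta(X)$.

\begin{corollary}
A localizable system that counts one line through two points of $\PP^2$ is genus-zero Gromov--Witten theory.
In particular, it defines an associative quantum product, is deformation invariant, and satisfies Koto's mirror theorem and Iritani's blowup decomposition.
\end{corollary}

\begin{remark}
Localizability is a linear condition.
The classes $\alpha$ chosen for different varieties, actions and degrees are not required to be related to each other.
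Moreover, \eqref{eq:axiom} constrains $\Loc_{F,\beta}(\alpha)$ in only one dimension.
\end{remark}

\begin{remark}
Fiberwise actions on toric bundles over a fixed base $B$ would not suffice.
For these actions \eqref{eq:axiom} remains true if all invariants are multiplied by an arbitrary function of the curve class in $B$.
\end{remark}

\begin{remark}
Our result is confined to genus zero, and its literal analogue in genus one is false (Remark \ref{rem:genus_one}).
We also do not know whether the existence of the cycles $\alpha$ can be replaced by purely numerical hypotheses, such as the blowup decomposition together with vanishing on non-effective classes.
Appendix \ref{app} contains a partial result in this direction.
\end{remark}

The proof has three steps.
First, let $V$ be a sufficiently positive bundle on a variety $W$.
For large $K$, the connected curves in $V^{\oplus K}$ with an irrational component form a locus of small dimension.
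Hence every cycle of the expected dimension on the Chow variety of $\PP(V^{\oplus K}\oplus\cO)$ comes, near the zero section, from the space of genus-zero stable maps to $W$.
Second, we embed $X$ in $\PP^M$ and take for $W$ the deformation to the normal cone.
Any such cycle is then a multiple of the virtual class plus an error term supported on the special fiber.
Third, the error term contributes to the left side of \eqref{eq:axiom} through the Chern classes of the normal bundle of $X$.
If $V$ is built from the tangent bundle of $W$, a formal specialization of the $K$ equivariant parameters cancels these Chern classes, and the error vanishes.

Several of the ingredients have antecedents.
The description of virtual classes by normal cones and Segre classes is due to Fulton \cite{Fulton}, Kim--Kresch--Pantev \cite{KKP} and Siebert \cite{Siebert}.
The torus action on $W$ is the one used by Iritani \cite{Iritani}.
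The dominance of rational curves in high codimension is related to the work of Eisenbud and Harris \cite{EH}.
Treating an Euler twist as a universal characteristic class follows Coates and Givental \cite{CG}.
The earlier uniqueness results closest to ours are the reconstruction theorem of \cite{KM}, for cohomology generated by divisors, and Pardon's theorem \cite{Pardon}, which reduces deformation invariant curve counts on threefolds with nef anticanonical class to local curves.

The paper is arranged as follows.
Section \ref{sec:prelim} collects facts about localization, Chow varieties and stable maps.
Sections \ref{sec:bundle} and \ref{sec:cone} carry out the first two steps above.
Section \ref{sec:main} carries out the third and proves the main theorem.

\section{Gromov--Witten invariants and Chow varieties}\label{sec:prelim}

In this section we fix notation and check that Gromov--Witten invariants are localizable.
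We work over $\C$.
Target varieties are smooth, connected and projective.
Cohomology and Chow groups have rational coefficients.

\subsection{Equivariant Chow groups}
Let $\T$ be a torus and let $R_\T=\bigoplus_jR_\T^j$ be the polynomial ring generated by its characters.
We use the equivariant Chow groups $A^\T_k(Y)$ of a quasi-projective $\T$-scheme $Y$, graded by dimension.
We use them also for stacks of stable maps, whose rational Chow groups are those of their coarse spaces \cite{Vistoli}.
The following facts are standard \cite{Brion,EG,EG:loc}.
\begin{itemize}
\item[(E1)] $A^\T_k(Y)=0$ for $k>\dim Y$.
If $Y$ is irreducible, then $A^\T_{\dim Y}(Y)=\Q[Y]$.
If the action is trivial, then $A^\T_k(Y)=\bigoplus_{j\ge0}A_{k+j}(Y)\otimes R_\T^j$.
\item[(E2)] For a closed invariant subset $Y'$, the sequence $A^\T_k(Y')\to A^\T_k(Y)\to A^\T_k(Y\setminus Y')\to0$ is exact.
Pushforward along a proper surjection is surjective.
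\item[(E3)] Pullback to the total space of an equivariant vector bundle is an isomorphism.
\item[(E4)] The map $A^\T_*(Y^\T)\to A^\T_*(Y)$ is an isomorphism after tensoring with $\Frac R_\T$.
\end{itemize}
Let $Y_0$ be a union of connected components of $Y^\T$.
For $\alpha\in A^\T_*(Y)$ we denote by
\[
\Loc_{Y_0}(\alpha)\in A_*(Y_0)\otimes\Frac R_\T
\]
the part on $Y_0$ of the preimage of $\alpha$ under (E4).
When $Y$ is a stack, we use this only for substacks $Y_0$ on which $\T$ acts trivially.

\begin{lemma}\label{lem:loc}
\begin{itemize}
\item[(1)] $\Loc_{Y_0}(\alpha)$ depends only on the restriction of $\alpha$ to an invariant open neighborhood of $Y_0$.
\item[(2)] If $g\colon Y'\to Y$ is proper and equivariant, then $\Loc_{Y_0}(g_*\alpha')=g_*\Loc_{Y_0'}(\alpha')$, where $Y_0'$ is the fixed locus in $g^{-1}(Y_0)$.
\item[(3)] If $p\colon E\to Y$ is an equivariant vector bundle with no zero weight along $Y_0$, then $\Loc_{Y_0}(p^*\alpha)=\Loc_{Y_0}(\alpha)/e_\T(E)$.
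\end{itemize}
\end{lemma}

\begin{proof}
Parts (1) and (2) follow from the uniqueness in (E4).
For (3), we may assume $Y^\T=Y_0$ by (1).
Flat pullback commutes with proper pushforward, so we may then assume $Y=Y_0$.
The zero section $s$ satisfies $s_*\alpha=p^*(e_\T(E)\cap\alpha)$, and $e_\T(E)$ is invertible.
\end{proof}

If $\T$ acts on a bundle $E$ over $Y_0$ by a character $\chi\neq0$, we write $e_\chi(E)$ for its Euler class.
We have
\begin{equation}\label{eq:euler}
e_\chi(E)^{-1}=\chi^{-\rank E}\exp\Bigl(\sum_{k\ge1}(-1)^k(k-1)!\,\chi^{-k}\ch_k(E)\Bigr).
\end{equation}

\subsection{Chow varieties}
Connectedness is a closed condition on effective cycles, so $\cC_\beta(X)$ is projective; see \cite[I.3]{Kollar} for Chow varieties.
Let $q\colon\cU\to\cC_\beta(X)$ be the incidence correspondence, whose fiber over a cycle $Z$ is the support $|Z|$.
Cycles close to $Z$ are homologous to $Z$ in a neighborhood of $|Z|$.
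Evaluation on cycles is therefore a map of sheaves $R^2q_*\Q\to\Q$.
As $R^iq_*\Q=0$ for $i>2$, it induces a map $H^k(\cU)\to H^{k-2}(\cC_\beta(X))$.
Its composition with pullback from $X$ is the map $\mu$.

\begin{lemma}
Let $\iota\colon F\hookrightarrow X$ be a fixed component of a torus action.
Then $\cC_\beta(F)$ is open and closed in $\cC_{\iota_*\beta}(X)^\T$.
\end{lemma}

\begin{proof}
An invariant irreducible curve is either pointwise fixed or the closure of an orbit.
In the second case, a linearized ample line bundle has different weights at the two ends of the orbit, so these ends lie in different fixed components.
Thus an invariant cycle lies in $F$ if and only if it avoids the other fixed components.
The first condition is closed and the second is open.
Finally, the class of a cycle in $F$ is locally constant.
\end{proof}

The lemma allows us to define $\Loc_{F,\beta}=\Loc_{\cC_\beta(F)}$.
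For a class $\alpha$ of dimension $v_X(\iota_*\beta)$ we set
\begin{equation}\label{eq:lead}
\lead_{F,\beta}(\alpha)=\prod_\chi\chi^{r_\beta(N_\chi)}\cdot\bigl\{\Loc_{F,\beta}(\alpha)\bigr\}_{v_F(\beta)},
\end{equation}
where $\{\cdot\}_k$ is the component in $A_k(\cC_\beta(F))\otimes\Frac R_\T$.
Condition \eqref{eq:axiom} says that the integral of $\prod_i\mu(\gamma_i)$ over $\lead_{F,\beta}(\alpha)$ is the number $I^F_\beta(\gamma_1,\dots,\gamma_n)$.

\subsection{Stable maps}
Let $X_\beta$ be the stack of unmarked genus-zero stable maps of class $\beta$, with universal curve $\pi$ and universal map $f$.
It carries a virtual class $[X_\beta]^\vir$ of dimension $v_X(\beta)$ \cite{Behrend}.
Taking image cycles gives a proper map $\varphi\colon X_\beta\to\cC_\beta(X)$.
Its image consists of the connected cycles all of whose components are rational.
Indeed, the normalizations of the components of such a cycle, each repeated according to its multiplicity, can be glued into a tree after inserting contracted components where necessary.

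By the construction of $\mu$ we have $\varphi^*\mu(\gamma)=\pi_*f^*\gamma$.
The compatibility of virtual classes with forgetful maps then gives
\begin{equation}\label{eq:GW}
\corr{\gamma_1,\dots,\gamma_n}^X_\beta=\int_{\varphi_*[X_\beta]^\vir}\mu(\gamma_1)\cdots\mu(\gamma_n).
\end{equation}

For a vector bundle $E$ on $X$ we put $E_\beta=R\pi_*f^*E\in K^0(X_\beta)$.
This class is additive in $E$ and has rank $r_\beta(E)$.
If $E$ is globally generated, then $E_\beta$ is a vector bundle, and its total space is the stack of genus-zero stable maps to $\Tot(E)$ whose projection has class $\beta$.

\begin{proposition}\label{prop:GW}
The genus-zero Gromov--Witten invariants form a localizable system.
\end{proposition}

\begin{proof}
By the virtual localization formula \cite{GP}, the equivariant virtual class satisfies
\begin{equation}\label{eq:GP}
\Loc_{F_\beta}\bigl([X_{\iota_*\beta}]^\vir\bigr)=\frac{[F_\beta]^\vir}{\prod_\chi e_\chi\bigl((N_\chi)_\beta\bigr)} .
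\end{equation}
Take $\alpha=\varphi_*[X_{\iota_*\beta}]^\vir$.
Lemma \ref{lem:loc}(2) and \eqref{eq:euler} give $\lead_{F,\beta}(\alpha)=\varphi_*[F_\beta]^\vir$, and we conclude by \eqref{eq:GW}.
\end{proof}

\section{Projective bundles of large rank}\label{sec:bundle}

In this section we show that cycles on the Chow variety of a suitable projective bundle come from genus-zero stable maps.
We fix the following data:
\begin{itemize}
\item a variety $W$ with an action of a torus $\T_0$, and a curve class $\beta\neq0$ on $W$;
\item a $\T_0$-equivariant, globally generated vector bundle $V$ on $W$ that has an ample line bundle $L$ as a direct summand.
\end{itemize}
For $K\ge1$, let $Y_K=\PP(V^{\oplus K}\oplus\cO)$ be the projective completion of $\Tot(V^{\oplus K})$.
The torus $\T=\T_0\times(\C^\times)^K$ acts on $Y_K$.
The $i$-th new factor scales the $i$-th copy of $V$, and we call its character $\kappa_i$.
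We regard $W$ as the zero section and $\beta$ as a class on $Y_K$.
Then
\begin{equation}\label{eq:vdim}
v_{Y_K}(\beta)=v_W(\beta)+Kr_\beta(V).
\end{equation}
Let $\cC^\circ\subset\cC_\beta(Y_K)$ be the open set of cycles contained in $\Tot(V^{\oplus K})$.
Its preimage in the space of stable maps is the total space of the vector bundle $p\colon V_\beta^{\oplus K}\to W_\beta$.
We thus have a proper map
\[
\varphi\colon\Tot(V_\beta^{\oplus K})\to\cC^\circ .
\]
Let $\cZ\subset\cC^\circ$ be the complement of its image.
It is the open set of cycles having an irrational component.

\begin{lemma}\label{lem:dim}
There is a constant $c_0$, independent of $K$, such that
\[
\dim\cZ\le c_0+K\bigl(r_\beta(V)-1\bigr).
\]
\end{lemma}

\begin{proof}
Take a cycle in $\cZ$.
Let $C_1,\dots,C_s$ be the normalizations of the components of its support, and let $f_j\colon C_j\to W$ be their projections.
No $f_j$ is constant, because the fibers of $\Tot(V^{\oplus K})\to W$ are affine.
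Hence $s$, the multiplicities and the degrees of $f_j^*L$ are all at most $L\cdot\beta$.

The genus of $C_j$ is also bounded independently of $K$.
To see this, note that a general linear combination $V^{\oplus K}\to V$ of the $K$ projections separates the points in a general fiber of $C_j\to f_j(C_j)$.
It therefore maps $C_j$ birationally to a complete curve in $\Tot(V)$.
This curve has bounded $L$-degree and misses the divisor at infinity of $\PP(V\oplus\cO)$.
So it has bounded degree for a fixed polarization of $\PP(V\oplus\cO)$, and hence bounded genus.

Order the components so that each one after the first meets an earlier one.
For $j>1$, choose points $x_j\in C_j$ and $y_j\in C_{i(j)}$, with $i(j)<j$, that have the same image in $Y_K$.
By the bounds above, the data $(C_j,f_j,x_j,y_j)_j$ and the multiplicities are parametrized by a scheme of finite type that does not depend on $K$.
Let $c_0$ be its dimension.

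For fixed data, the cycle is determined by sections $\sigma_j\in H^0(C_j,f_j^*V)^{\oplus K}$ with $\sigma_j(x_j)=\sigma_{i(j)}(y_j)$.
Since $V$ is globally generated, these matching conditions are independent.
The sections thus form a space of dimension
\begin{equation}\label{eq:sections}
K\Bigl(\rank V+\sum_{j=1}^s\bigl(h^0(f_j^*V)-\rank V\bigr)\Bigr).
\end{equation}
A globally generated bundle $E$ on a smooth curve satisfies $h^0(E)\le\rank E+\deg E$, since it contains a trivial subsheaf of the same rank and of colength $\deg E$.
A line bundle of positive degree on a curve of positive genus satisfies the stronger bound $h^0\le\deg$.
Apply these bounds to $L$ and to its complement in $V$.
We obtain $h^0(f_j^*V)-\rank V\le\deg f_j^*V$, with strict inequality if $C_j$ is irrational.
Finally $\sum_j\deg f_j^*V\le c_1(V)\cdot\beta$, because $\det V$ is nef.
So \eqref{eq:sections} is at most $K(r_\beta(V)-1)$.
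\end{proof}

\begin{proposition}\label{prop:lift}
Let $K$ be sufficiently large and let $\alpha\in A^\T_{v_{Y_K}(\beta)}(\cC_\beta(Y_K))$.
There is a class $b\in A^\T_{v_W(\beta)}(W_\beta)$ such that
\[
\Loc_{F,\beta_0}(\alpha)=\varphi_*\left(\frac{\Loc_{F_{\beta_0}}(b)}{e_\T(V_\beta^{\oplus K})}\right)
\]
for every fixed component $F\subset W$ and every class $\beta_0$ on $F$ with image $\beta$.
\end{proposition}

\begin{proof}
By \eqref{eq:vdim} and Lemma \ref{lem:dim}, we have $\dim\cZ<v_{Y_K}(\beta)$ for large $K$.
Then $\alpha|_\cZ=0$ by (E1).
By (E2), $\alpha|_{\cC^\circ}$ is the pushforward of a class on $\Tot(V_\beta^{\oplus K})$.
By (E3), this class has the form $p^*b$.
The formula follows from Lemma \ref{lem:loc}.
\end{proof}

\section{Deformation to the normal cone}\label{sec:cone}

In this section we describe all classes of the expected dimension on the space of stable maps to a deformation to the normal cone.

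\subsection{Construction}
Let $X$ be a smooth connected proper closed subvariety of $P=\PP^M$, where $M\ge2$.
Its normal bundle $N$ is a quotient of $T_P|_X$, and so is globally generated.
Let $\T_0=\C^\times$ act on $\PP^1$ with tangent weight $\lambda$ at $0$, and put
\[
W=\Bl_{X\times\{0\}}(P\times\PP^1).
\]
There are three fixed components:
\begin{itemize}
\item $P=P\times\{\infty\}$, whose normal bundle is trivial of weight $-\lambda$;
\item the strict transform $\widetilde P$ of $P\times\{0\}$;
\item the section $X=\PP(\cO)$ of the exceptional divisor $\PP(N\oplus\cO)$, whose normal bundle is the sum of $\cO$ with weight $\lambda$ and $N$ with weight $-\lambda$.
\end{itemize}
The fiber of $W\setminus\widetilde P\to\PP^1$ over $0$ is $\Tot(N)$, and all other fibers are $P$.

Let $\ell$ be the class of a line in $P\times\{\infty\}$.
The group $H^2(W)$ is spanned by the hyperplane class, the fiber class and the exceptional divisor.
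The last two have degree zero on $\ell$ and on every curve in $X$.
Hence a curve class of degree $d$ on $X$ has image $d\ell$ in $W$.

\subsection{Classes of the expected dimension}
Let $\T$ be the product of $\T_0$ with a torus acting trivially on $W$.
We write $P_d$ for the stack of degree-$d$ stable maps to $P$, where $d\ge1$.
It is smooth and irreducible of dimension $v_P(d)$ \cite{FP,KP}.

\begin{proposition}\label{prop:cone}
Let $b\in A^\T_{v_W(d\ell)}(W_{d\ell})$.
There are a number $c\in\Q$ and classes $b_\beta\in A^\T_{v_X(\beta)+1}(X_\beta)$, one for each curve class $\beta$ of degree $d$ on $X$, such that
\[
\Loc_{P_d}(b)=\frac{c\,[P_d]}{-\lambda},\qquad
\Loc_{X_\beta}(b)=\frac{c\,[X_\beta]^\vir+\lambda b_\beta}{\lambda\,e_{-\lambda}(N_\beta)} .
\]
\end{proposition}

\begin{proof}
Let $U\subset W_{d\ell}$ be the open substack of maps that avoid $\widetilde P$.
A stable map of class $d\ell$ lies in a fiber over $\PP^1$.
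So $U$ is the union of a closed part $U_0$, lying over $0$, and its open complement $U_1$, where
\[
U_0=\coprod_{\deg\beta=d}\Tot(N_\beta),\qquad U_1=P_d\times(\PP^1\setminus\{0\}).
\]
The stack $U_1$ is irreducible of dimension $v_P(d)+1=v_W(d\ell)$.
By (E1) we have $b|_{U_1}=c[U_1]$ for some $c\in\Q$.
Together with Lemma \ref{lem:loc}, this gives the first formula.

The maps in $U_1$ are unobstructed, so $[W_{d\ell}]^\vir$ restricts to $[U_1]$.
By (E2), the restriction of $b-c[W_{d\ell}]^\vir$ to $U$ is pushed forward from $U_0$.
By (E3), a class on $U_0$ is the pullback of classes $b_\beta$ on the stacks $X_\beta$.
The dimension of $b_\beta$ is
\[
v_P(d)+1-r_\beta(N)=v_X(\beta)+1 .
\]
By Lemma \ref{lem:loc}, this part contributes $b_\beta/e_{-\lambda}(N_\beta)$ to $\Loc_{X_\beta}(b)$.
The contribution of $c[W_{d\ell}]^\vir$ is given by \eqref{eq:GP}.
\end{proof}

\section{Uniqueness theorem}\label{sec:main}

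In this section we prove the main theorem by combining the constructions of the previous two sections.

\subsection{Main theorem}

\begin{theorem}\label{thm:main}
\begin{itemize}
\item[(1)] The localizable systems form a one-dimensional vector space, spanned by the genus-zero Gromov--Witten invariants.
\item[(2)] Suppose that classes $a_{X,\beta}\in A_{v_X(\beta)}(\cC_\beta(X))$ are given for all $X$ and all $\beta\neq0$, compatibly with isomorphisms.
Suppose that for each $X$ with a torus action and each $\beta'\neq0$ there is a class $\alpha\in A^\T_{v_X(\beta')}(\cC_{\beta'}(X))$ with $\lead_{F,\beta}(\alpha)=a_{F,\beta}$ for all fixed components $F$ and all $\beta$ with image $\beta'$.
Then there is a constant $c\in\Q$ such that $a_{X,\beta}=c\,\varphi_*[X_\beta]^\vir$ for all $X$ and $\beta$.
\end{itemize}
\end{theorem}

\subsection{Choice of the bundle}
Fix $X\subset P$ and $d\geq1$, and let $W$ be as in Section \ref{sec:cone}.
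Take a very ample line bundle $L$ on $W$, linearized so that it has weight $3\lambda$ along $X$.
Choose $a_0$ such that $T_W\otimes L^{a_0}$ is globally generated, let $a_1=a_0+\dim X$, and put
\[
V=L\oplus\bigoplus_{a=a_0}^{a_1}T_W\otimes L^a .
\]
This bundle satisfies the assumptions of Section \ref{sec:bundle}.
Write $V|_X=\bigoplus_{w\in S}V_w$, where $S\subset\Z$ is finite and $V_w$ has weight $w\lambda$.
The weights of $T_W|_X$ are $0$ and $\pm\lambda$, so
\[
V_{3a-1}=N\otimes L^a\qquad(a_0\le a\le a_1).
\]
In $K^0(X)$ we have $([L]-1)^{\dim X+1}=0$.
Hence $1=\sum_{a=a_0}^{a_1}m_a[L^a]$ for some integers $m_a$, and
\begin{equation}\label{eq:span}
N_\beta=\sum_{a=a_0}^{a_1}m_a\,(V_{3a-1})_\beta\quad\text{in }K^0(X_\beta).
\end{equation}

We shall use the following elementary fact.

\begin{lemma}\label{lem:indep}
If $K\ge D(1+|S|)$, then the functions
\[
p_k=\sum_{i=1}^K\kappa_i^k,\qquad q_{w,k}=\sum_{i=1}^K(w+\kappa_i)^{-k}\qquad(1\le k\le D,\ w\in S)
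\]
are algebraically independent over $\Q$.
\end{lemma}

\begin{proof}
Each function has the form $\sum_ig_j(\kappa_i)$, where $g_j(x)$ is $x^k$ or $(w+x)^{-k}$.
The derivatives $g_j'$ are linearly independent, by the uniqueness of partial fractions.
So the Jacobian matrix $(g_j'(\kappa_i))_{j,i}$ has linearly independent rows at a general point.
\end{proof}

\subsection{Cancellation of the normal bundle}

\begin{proposition}\label{prop:key}
Let $K$ be sufficiently large and let $\alpha\in A^\T_{v_{Y_K}(d\ell)}(\cC_{d\ell}(Y_K))$.
There is a number $c\in\Q$ with the following properties.
\begin{itemize}
\item[(1)] $\lead_{P,d}(\alpha)=c\,\varphi_*[P_d]$.
\item[(2)] Let $\beta$ be a class of degree $d$ on $X$, and let $\Lambda$ be a linear form on $A_{v_X(\beta)}(\cC_\beta(X))$.
If the rational function $\Lambda(\lead_{X,\beta}(\alpha))$ is constant, then it equals $c\,\Lambda(\varphi_*[X_\beta]^\vir)$.
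\end{itemize}
\end{proposition}

\begin{proof}
Let $D\geq1$ be an upper bound for $\dim X_\beta$ over all $\beta$ of degree $d$.
Take $K$ so large that Proposition \ref{prop:lift} and Lemma \ref{lem:indep} apply.
Let $b$ be given by Proposition \ref{prop:lift}, and let $c$ and $b_\beta$ be given by Proposition \ref{prop:cone}.
Part (1) follows at once from these propositions, \eqref{eq:euler} and \eqref{eq:lead}.

For (2), put $v=v_X(\beta)$.
We may assume $v\ge0$, since otherwise $\Lambda=0$.
The two propositions give
\[
\Loc_{X,\beta}(\alpha)=\varphi_*\left(\frac{c\,[X_\beta]^\vir+\lambda b_\beta}
{\lambda\,e_{-\lambda}(N_\beta)\prod_{i=1}^K\prod_{w\in S}e_{w\lambda+\kappa_i}\bigl((V_w)_\beta\bigr)}\right).
\]
Set $\lambda=1$.
By \eqref{eq:euler} and \eqref{eq:lead},
\[
\lead_{X,\beta}(\alpha)=c\,\varphi_*[X_\beta]^\vir+\varphi_*\bigl\{e^{\Theta}\cap b_\beta\bigr\}_v,
\]
where
\[
\Theta=\sum_{k=1}^D(-1)^k(k-1)!\Bigl((-1)^k\ch_k(N_\beta)+\sum_{w\in S}q_{w,k}\ch_k\bigl((V_w)_\beta\bigr)\Bigr).
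\]
By hypothesis,
\begin{equation}\label{eq:delta}
\delta=\Lambda\bigl(\varphi_*\{e^{\Theta}\cap b_\beta\}_v\bigr)
\end{equation}
does not depend on $\kappa_1,\dots,\kappa_K$.
We must show that $\delta=0$.

By (E1), $b_\beta$ is a polynomial in $\kappa_1,\dots,\kappa_K$ of degree at most $D$, and its coefficients are cycle classes of dimension greater than $v$.
Both $\delta$ and $\Theta$ are invariant under permutations of the $\kappa_i$.
So \eqref{eq:delta} remains true when $b_\beta$ is replaced by its average $\bar b$ over these permutations.
The class $\bar b$ is a polynomial in $p_1,\dots,p_D$, again with coefficients of dimension greater than $v$.

The right side of \eqref{eq:delta} is now a polynomial in the $p_k$ and the $q_{w,k}$.
By Lemma \ref{lem:indep}, it equals $\delta$ identically in these variables.
We may therefore substitute
\[
p_k=0,\qquad q_{3a-1,k}=-(-1)^km_a\quad(a_0\le a\le a_1),
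\]
and $q_{w,k}=0$ for all other $w$.
Then $\Theta=0$ by \eqref{eq:span}.
Since $\bar b$ has no component of dimension $v$, we conclude that $\delta=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
The Gromov--Witten invariants are localizable by Proposition \ref{prop:GW}.
We also note that for $M\ge2$ and $d\ge1$, some degree-$d$ invariant of $\PP^M$ is non-zero.
Indeed, if $h$ is the hyperplane class, then $\mu(h^2)$ is the ample class of the Chow embedding.
As $\varphi$ is generically finite on $P_d$, formula \eqref{eq:GW} gives $\corr{h^2,\dots,h^2}^{\PP^M}_d>0$.

Now let $I$ be a localizable system.
Fix $X\subset\PP^M$ and $d$.
For large $K$, choose a class $\alpha$ for $(Y_K,d\ell)$ as in Definition \ref{def:localizable}.
The varieties $\PP^M$ and $X$ are fixed components of $Y_K$.
Part (1) of Proposition \ref{prop:key} gives
\[
I^{\PP^M}_d=c\corr{\ \cdots\ }^{\PP^M}_d .
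\]
By the non-vanishing just noted, $c=c(M,d)$ depends only on $I$, $M$ and $d$.
Next apply part (2) with $\Lambda$ equal to integration against $\prod_i\mu(\gamma_i)$.
Its hypothesis holds by \eqref{eq:axiom}, and we obtain
\begin{equation}\label{eq:proportional}
I^X_\beta(\gamma_1,\dots,\gamma_n)=c(M,\deg\beta)\corr{\gamma_1,\dots,\gamma_n}^X_\beta .
\end{equation}

It remains to compare the constants.
Applying \eqref{eq:proportional} to a plane in $\PP^M$, for $M\geq3$, gives $c(M,d)=c(2,d)$.
Applying it to the class of a line under the $d$-th Veronese embedding $\PP^2\subset\PP^M$, for $d\geq2$, gives $c(2,1)=c(M,d)=c(2,d)$.
Hence all the constants equal $c(2,1)$.
Every $X$ is a proper subvariety of some $\PP^M$ with $M\geq2$, and both systems vanish when $\cC_\beta(X)$ is empty.
This proves (1).

For (2), we argue in the same way, allowing $\Lambda$ to be any linear form on $A_{v_X(\beta)}(\cC_\beta(X))$.
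Proposition \ref{prop:key} gives $a_{\PP^M,d}=c(M,d)\,\varphi_*[P_d]$ and $a_{X,\beta}=c(M,\deg\beta)\,\varphi_*[X_\beta]^\vir$.
The constants are compared as before.
\qed

\begin{remark}
Suppose that $v_X(\beta)$ is replaced throughout by $v_X(\beta)+k$, for a fixed $k>0$.
Then $c=0$ in Proposition \ref{prop:cone}, and the same proof shows that every localizable system vanishes.
Thus $v_X(\beta)$ is the largest dimension of this form that supports a non-zero theory.
\end{remark}

\begin{remark}\label{rem:genus_one}
The genus-one analogue of Definition \ref{def:localizable} uses the dimension $c_1(X)\cdot\beta$ and the exponents $c_1(N_\chi)\cdot\beta$.
The genus-one Gromov--Witten invariants satisfy it by \cite{GP}.
So does the system
\[
\corr{c_{\dim X-2}(X),\gamma_1,\dots,\gamma_n}^X_\beta
\]
of genus-zero invariants.
Indeed, the restriction of $c^\T_{\dim X-2}(X)$ to $F$ equals $c_{\dim F-2}(F)\prod_\chi\chi^{\rank N_\chi}$ plus terms of higher degree in $H^*(F)$.
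The second system is non-zero on $\PP^3$ and vanishes on an elliptic curve, where the first does not vanish.
Hence the space of solutions in genus one has dimension at least two.
\end{remark}

\appendix

\section{Syzygy bundles}\label{app}

Let $V$ be a vector bundle on a variety $B$.
Suppose that every connected cycle of class $\beta$ in $\Tot(V)$ lies in the zero section.
Then $\cC_\beta(B)$ is open and closed in $\cC_\beta(\PP(V\oplus\cO))$, so the left side of \eqref{eq:axiom} is a polynomial in the scaling weight.
A localizable system therefore has the following property, which refers to no parameter space.
\begin{itemize}
\item[\textbf{(P)}] If $r_\beta(V)>0$ and every connected cycle of class $\beta$ in $\Tot(V)$ lies in the zero section, then $I^B_\beta=0$.
\end{itemize}
We show that \textbf{(P)} alone confines the invariants to classes of rational curves, provided that non-split bundles are allowed.

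\begin{proposition}
Let $B\subset\PP^M$, where $M\geq2$, and let $d\ge1$.
There is a vector bundle $V$ on $B$ with the following properties.
\begin{itemize}
\item[(1)] $r_\beta(V)>0$ for every $\beta$ of degree at most $d$.
\item[(2)] A connected complete curve in $\Tot(V)$ of degree at most $d$ either lies in the zero section or projects onto a union of rational curves.
\end{itemize}
Consequently, a system satisfying \textup{\textbf{(P)}} vanishes on every class that is not represented by a genus-zero stable map.
\end{proposition}

\begin{proof}
Let $H=\cO_B(1)$; degrees in $\Tot(V)$ are taken with respect to its pullback.
Let $D$ bound the dimension of the Chow variety of curves of degree at most $d$ in $\PP^{M+d+1}$.
Choose $m>D+d+1+\dim B$, and put $k=md+2$ and $t=k+m-1$.
For general forms $g_1,\dots,g_k$ of degree $t$ on $\PP^M$, set
\[
V=\ker\bigl((g_1,\dots,g_k)\colon H^{\oplus k}\to H^{t+1}\bigr).
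\]
This is a vector bundle of rank $md+1$ with $c_1(V)=-mH$, which gives (1).

Call an irreducible complete curve $C\subset\Tot(H^{\oplus k})$ of degree at most $d$ \emph{bad} if it is not contained in the zero section, and either meets the zero section or has irrational image $C_0$ in $B$.
By connectedness, (2) follows if $\Tot(V)$ contains no bad curve.

Let $C$ be bad, and let $\nu\colon\widetilde C\to\widetilde C_0$ be the induced map of normalizations.
The fiber coordinates $s_1,\dots,s_k$ span a subspace $U\subset H^0(\widetilde C,\nu^*H)$ of dimension $u$, with $1\le u\le d+1$.
A basis of $U$ embeds $C$ in $\Tot(H^{\oplus u})\subset\PP^{M+u}$.
The curve $C$ is recovered from this embedded curve and a $k\times u$ matrix.
So bad curves with given $u$ depend on at most $D+ku$ parameters.

Let $e=\deg C_0$, and let $\rho\ge1$ be the dimension of the span of $U$ over the function field of $C_0$.
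We claim that $u\le\rho e$.
Take general points $x_1,\dots,x_e\in\widetilde C_0$.
Vanishing on their preimages imposes at most $\rho e$ linear conditions on $U$.
An element satisfying these conditions is a section of the degree-zero line bundle $\nu^*\bigl(H(-\sum_jx_j)\bigr)$.
If $C_0$ is irrational, this line bundle is non-trivial, because $\nu^*$ has finite kernel on the Jacobian.
If $C$ meets the zero section, the section has a further zero.
In either case the section vanishes, which proves the claim.

By a birational projection to a plane curve, the forms of degree $t$ restrict to a space of dimension at least $e(t-e)$ on $C_0$.
The condition $C\subset\Tot(V)$ reads $\sum_ig_is_i=0$.
It therefore imposes at least $\rho e(t-e)$ independent linear conditions on $(g_1,\dots,g_k)$.
We have
\[
\rho e(t-e)-(D+ku)\ \ge\ \rho e(m-1-e)-D\ >\ 0 .
\]
There are finitely many possible values of $(u,e,\rho)$.
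Hence $\Tot(V)$ contains no bad curve when the forms $g_i$ are general.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Behrend} K.~Behrend, \emph{Gromov--Witten invariants in algebraic geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem{Brion} M.~Brion, \emph{Equivariant Chow groups for torus actions}, Transform. Groups \textbf{2} (1997), 225--267.

\bibitem{Brown} J.~Brown, \emph{Gromov--Witten invariants of toric fibrations}, Int. Math. Res. Not. IMRN (2014), no.~19, 5437--5482.

\bibitem{CFK} I.~Ciocan-Fontanine and Y.~Koto, \emph{A mirror theorem for partial flag bundles}, arXiv:2602.09602.

\bibitem{CG} T.~Coates and A.~Givental, \emph{Quantum Riemann--Roch, Lefschetz and Serre}, Ann. of Math. (2) \textbf{165} (2007), 15--53.

\bibitem{EG} D.~Edidin and W.~Graham, \emph{Equivariant intersection theory}, Invent. Math. \textbf{131} (1998), 595--634.

\bibitem{EG:loc} D.~Edidin and W.~Graham, \emph{Localization in equivariant intersection theory and the Bott residue formula}, Amer. J. Math. \textbf{120} (1998), 619--636.

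\bibitem{EH} D.~Eisenbud and J.~Harris, \emph{The dimension of the Chow variety of curves}, Compositio Math. \textbf{83} (1992), 291--310.

\bibitem{FL} H.~Fan and Y.-P.~Lee, \emph{On Gromov--Witten theory of projective bundles}, Michigan Math. J. \textbf{69} (2020), 153--178.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem{FP} W.~Fulton and R.~Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Algebraic geometry---Santa Cruz 1995, Proc. Sympos. Pure Math. \textbf{62}, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{GP} T.~Graber and R.~Pandharipande, \emph{Localization of virtual classes}, Invent. Math. \textbf{135} (1999), 487--518.

\bibitem{Iritani} H.~Iritani, \emph{Quantum cohomology of blowups}, arXiv:2307.13555.

\bibitem{IK} H.~Iritani and Y.~Koto, \emph{Quantum cohomology of projective bundles}, arXiv:2307.03696.

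\bibitem{KKPY} L.~Katzarkov, M.~Kontsevich, T.~Pantev and T.~Y.~Yu, \emph{Birational invariants from Hodge structures and quantum multiplication}, arXiv:2508.05105.

\bibitem{KKP} B.~Kim, A.~Kresch and T.~Pantev, \emph{Functoriality in intersection theory and a conjecture of Cox, Katz, and Lee}, J. Pure Appl. Algebra \textbf{179} (2003), 127--136.

\bibitem{KP} B.~Kim and R.~Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, Symplectic geometry and mirror symmetry (Seoul, 2000), World Scientific, 2001, 187--201.

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KM} M.~Kontsevich and Yu.~Manin, \emph{Gromov--Witten classes, quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164} (1994), 525--562.

\bibitem{Koto} Y.~Koto, \emph{A mirror theorem for non-split toric bundles}, arXiv preprint, October 2023.

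\bibitem{Pardon} J.~Pardon, \emph{Universally counting curves in Calabi--Yau threefolds}, arXiv:2308.02948.

\bibitem{Siebert} B.~Siebert, \emph{Virtual fundamental classes, global normal cones and Fulton's canonical classes}, Frobenius manifolds, Aspects Math. \textbf{E36}, Vieweg, 2004, 341--358.

\bibitem{Vistoli} A.~Vistoli, \emph{Intersection theory on algebraic stacks and on their moduli spaces}, Invent. Math. \textbf{97} (1989), 613--670.

\end{thebibliography}
\end{document}
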